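\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ot}{\otimes}
\newcommand{\ox}{\omega_X}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}

\title{A short proof of the characterization of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Hacon that the conditions
$P_1(X)=P_2(X)=1$ and $q(X)=\dim X$ force a smooth complex projective variety
$X$ to be birational to an abelian variety. The argument rests on Hodge
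symmetry, Serre duality and Mukai's equivalence, and makes no use of generic
vanishing theory.
\end{abstract}

\maketitle

\section*{Introduction}

The problem of recognizing abelian varieties from a few birational invariants
goes back to Enriques, who treated surfaces. In arbitrary dimension, Kawamata
\cite{Ka} showed that the conditions $\kappa(X)=0$ and $q(X)=\dim X$ suffice.
Koll\'ar \cite{Ko1,Ko2} replaced the first condition by a condition on finitely
many plurigenera, and conjectured that $P_1(X)=P_2(X)=1$ is enough. Ein and
Lazarsfeld \cite{EL} proved that this hypothesis makes the Albanese map
surjective, and Chen and Hacon \cite{CH} then established the conjecture.

The proof in \cite{CH} combines the generic vanishing theorems of Green and
Lazarsfeld \cite{GL1,GL2} with Simpson's theorem on torsion points, Koll\'ar's
vanishing theorems and a study of the Iitaka fibration. Pareschi \cite{P} found
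a simpler proof, which still needs generic vanishing and Koll\'ar's
decomposition and torsion-freeness theorems. Pareschi, Popa and Schnell
\cite{PPS} shortened it by means of the Chen--Jiang decomposition \cite{CJ}, and
Baudin \cite{B} adapted it to obtain a proof through positive characteristic.
The main task in these later proofs is to show that the locus
\[
V_0=\{P\in\Pic^0(X)\mid h^0(X,\ox\ot P)\neq 0\}
\]
(or its analogue in characteristic $p$) is finite. In characteristic zero this
is done by showing that otherwise $V_0\cap V_0^{-1}$ would have positive
dimension, and it is there that the deep results on direct images enter.

In this paper we prove the theorem (Theorem \ref{main}) without knowing anything
about the components of $V_0$. There are two observations. First, a logarithmic
derivative shows that $V_0\cap V_0^{-1}$ contains no point other than $\OO_X$.
Second, if $a:X\to A$ is the Albanese map, then the canonical form gives a
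morphism $Ra_*\OO_X\to Ra_*\ox$ which is generically an isomorphism. Once
$\OO_A$ is divided out, the Fourier--Mukai transforms of its source and target
have disjoint supports. Both quotients are therefore generically zero, which
says that $\deg a=1$. We also prove the surjectivity of $a$ directly. Thus no
result of the papers mentioned so far is assumed.

Several ideas are borrowed. Multiplying sections of $\ox\ot P$ and
$\ox\ot P^{-1}$ is a device of Koll\'ar \cite[17.10]{Ko2} and of Ein and
Lazarsfeld \cite[Proposition 2.1]{EL}. The Fourier--Mukai transform was brought
to this problem by Ein and Lazarsfeld (see \cite[Theorem 1.7]{CH}) and is central
in \cite{P}. Further credits are given in \S2. To our knowledge, the two
observations above have not been used for this theorem before.

\section*{Conventions and Notations}

(0.1) $X$ is a connected smooth projective variety over $\CC$ of dimension
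$n\geq 1$. We put $P_m(X)=h^0(X,\ox^{\ot m})$ and $q(X)=h^0(X,\Omega^1_X)$. By
GAGA we pass freely between algebraic and holomorphic objects.

(0.2) $a:X\to A=\Alb(X)$ is the Albanese map. It induces isomorphisms
$H^0(A,\Omega^1_A)\cong H^0(X,\Omega^1_X)$ and $\Pic^0(A)\cong\Pic^0(X)$. In
particular $\dim A=q(X)$, and holomorphic $1$-forms on $X$ are closed.

(0.3) $D^b(A)$ is the bounded derived category of coherent sheaves on $A$. For a
sheaf or a complex $F$, the notation $H^*(F)=0$ means that its
(hyper)cohomology vanishes in every degree.

(0.4) We use the standard fact that $H^*(A,P)=0$ for every nontrivial
$P\in\Pic^0(A)$ \cite[\S8]{Mum}.

\section{Cohomology of Flat Line Bundles}

Here we state the two classical theorems on which the proof depends. The first is
Hodge symmetry with unitary coefficients (see for instance \cite[(1.3)]{EL}).

\begin{theorem}\label{hodge}
Every $P\in\Pic^0(X)$ can be defined by constant transition functions of
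absolute value one. For every $p$, complex conjugation of forms induces a
conjugate-linear isomorphism
\[
H^0(X,\Omega^p_X\ot P)\longrightarrow H^p(X,P^{-1}).
\]
In particular, each Dolbeault class in $H^p(X,\OO_X)$ is represented by
$\bar\varphi$ for a unique holomorphic $p$-form $\varphi$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.2]{M}}]\label{mukai}
Let $A$ be an abelian variety and let $\mathcal P$ be the Poincar\'e bundle on
$A\times\Pic^0(A)$. The functor
\[
\Phi:D^b(A)\longrightarrow D^b(\Pic^0(A)),\qquad
\Phi(F)=Rp_{2*}(p_1^*F\ot\mathcal P),
\]
is an equivalence of categories.
\end{theorem}

Only the following well known consequence will be needed.

\begin{corollary}\label{disjoint}
Let $F,G\in D^b(A)$. Suppose that for each $P\in\Pic^0(A)$ we have
$H^*(A,F\ot P)=0$ or $H^*(A,G\ot P)=0$. Then $\Hom(F,G)=0$.
\end{corollary}

\begin{proof}
By base change, the derived fiber of $\Phi(F)$ at the point $P$ is
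$R\Gamma(A,F\ot P)$. If this is zero, then $\Phi(F)$ is zero near $P$ by
Nakayama's lemma. The same holds for $G$. So near every point one of $\Phi(F)$
and $\Phi(G)$ is zero, and $R\mathcal{H}om(\Phi(F),\Phi(G))=0$. Hence
$\Hom(F,G)=\Hom(\Phi(F),\Phi(G))=0$.
\end{proof}

\section{Differential Forms}

Throughout this section we assume that $P_1(X)=P_2(X)=1$. We fix a nonzero
holomorphic $n$-form $\omega$ and denote its divisor by $R$. Then
$H^0(X,\ox^{\ot 2})=\CC\,\omega^{\ot 2}$ and $|2K_X|=\{2R\}$.

The first result is due to Ein and Lazarsfeld \cite[\S2]{EL}, who derive it from
the structure theorem of \cite{GL2}. We give a direct proof. As in \cite{GL2},
we deform a section order by order, but formal power series are enough for our
purpose.

\begin{proposition}\label{onto}
For every nonzero holomorphic $1$-form $\eta$ there is a holomorphic
$(n-1)$-form $\varphi$ with $\eta\wedge\varphi=\omega$. Consequently
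$a:X\to A$ is surjective.
\end{proposition}

\begin{proof}
Let $\eta$ be a holomorphic $1$-form such that $\eta\wedge\varphi=0$ for all
$\varphi\in H^0(X,\Omega^{n-1}_X)$. Since $P_1(X)=1$, the first assertion will
follow if we show that $\eta=0$.

\smallskip
\textbf{Step 1.} \emph{There are $C^\infty$ forms
$\sigma_0=\omega,\sigma_1,\sigma_2,\ldots$ of type $(n,0)$ with
$\db\sigma_{k+1}=\bar\eta\wedge\sigma_k$ for all $k\geq 0$.}

Suppose that $\sigma_0,\ldots,\sigma_k$ have been found, and put
$\sigma_{-1}=0$. The $(n,1)$-form $\bar\eta\wedge\sigma_k$ is $\db$-closed,
since
\[
\db(\bar\eta\wedge\sigma_k)=-\bar\eta\wedge\bar\eta\wedge\sigma_{k-1}=0.
\]
For every holomorphic $(n-1)$-form $\varphi$ we have
$\bar\eta\wedge\bar\varphi=0$, and so
$\int_X\bar\eta\wedge\sigma_k\wedge\bar\varphi=0$. By Theorem \ref{hodge}, the
forms $\bar\varphi$ represent all of $H^{n-1}(X,\OO_X)$. By Serre duality, the
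class of $\bar\eta\wedge\sigma_k$ in $H^1(X,\ox)$ is therefore zero. This gives
$\sigma_{k+1}$.

\smallskip
\textbf{Step 2.} \emph{There is a $C^\infty$ function $u$ on $X$ with
$\db u=\bar\eta$.}

The formal series $\sigma(t)=\sum\sigma_kt^k$ satisfies
$\db\sigma(t)=t\,\bar\eta\wedge\sigma(t)$. On a coordinate ball around a point
$x$, write $\eta=dh$ with $h$ holomorphic, and define $g(t)=\sum g_kt^k$ by
\[
\sigma(t)=e^{t\bar h}g(t)\,dz,\qquad dz=dz_1\wedge\ldots\wedge dz_n.
\]
The equation for $\sigma(t)$ says that every $g_k$ is holomorphic. Since
$\sigma(t)\ot\sigma(-t)=g(t)g(-t)\,dz^{\ot 2}$, the coefficients of
$\sigma(t)\ot\sigma(-t)$ are global holomorphic sections of $\ox^{\ot 2}$, hence
constant multiples of $\omega^{\ot 2}$. As $\omega=g_0\,dz$, we get
\[
g(t)g(-t)=c(t)\,g_0^2\qquad\text{for some } c(t)\in\CC[[t]].
\]

We claim that $g_0$ divides every $g_k$ in the factorial ring $S$ of germs of
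holomorphic functions at $x$. As $g_0\neq0$, the $g_k$ have a greatest common
divisor. Dividing by it, we obtain a series $b(t)=\sum b_kt^k$ whose
coefficients have no common prime factor and which satisfies
$b(t)b(-t)=c(t)b_0^2$. If a prime $\pi$ divided $b_0$, then $b(t)b(-t)$ would
vanish in the integral domain $(S/\pi)[[t]]$, and $\pi$ would divide every
$b_k$. So $b_0$ is a unit, which proves the claim.

It follows that $u=\sigma_1/\omega$, which near $x$ equals $g_1/g_0+\bar h$,
extends to a $C^\infty$ function on all of $X$, and that $\db u=\bar\eta$.

\smallskip
\textbf{Step 3.} By Step 2 the class of $\bar\eta$ in $H^1(X,\OO_X)$ is zero, so
$\eta=0$ by Theorem \ref{hodge}. This proves the first assertion. It implies
that no nonzero holomorphic $1$-form vanishes at a point $x\notin\Supp R$. By
(0.2), the differential of $a$ at such a point is surjective. The image of $a$
is closed and contains an open set, so it is all of $A$.
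\end{proof}

For the rest of the section we assume also that $q(X)=n$. Then $a$ is surjective
and generically finite, so a basis $\eta_1,\ldots,\eta_n$ of
$H^0(X,\Omega^1_X)$ is a frame of $\Omega^1_X$ on a dense open set. For
$I=\{i_1<\ldots<i_p\}$ we write
$\eta_I=\eta_{i_1}\wedge\ldots\wedge\eta_{i_p}$. Wedging with these forms, as in
\cite{GL1} and \cite[Lemma 1.8]{EL}, gives the following.

\begin{lemma}\label{wedge}
Under these assumptions:

a. The map $a^*:H^p(A,\OO_A)\to H^p(X,\OO_X)$ is an isomorphism for all $p$.

b. Every section of $\Omega^1_X(R)$ is a holomorphic $1$-form.

c. If $P\in\Pic^0(X)$ and $H^0(X,\ox\ot P)=0$, then $H^*(X,P^{-1})=0$ and
$H^*(X,\ox\ot P)=0$.
\end{lemma}

\begin{proof}
Let $L$ be a line bundle and $0\leq p\leq n$. A section $\alpha$ of
$\Omega^p_X\ot L$ with $\alpha\wedge\eta_J=0$ for all $J$ of cardinality $n-p$
vanishes wherever the $\eta_i$ form a frame, and so is zero. Therefore
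\begin{equation}\tag{$*$}
h^0(X,\Omega^p_X\ot L)\leq\binom np\,h^0(X,\ox\ot L).
\end{equation}

a. Take $L=\OO_X$. The $\binom np$ forms $\eta_I$ with $|I|=p$ are linearly
independent, so by $(*)$ they form a basis of $H^0(X,\Omega^p_X)$. Thus $a^*$ is
an isomorphism on holomorphic $p$-forms. Now conjugate, using Theorem
\ref{hodge} on $A$ and on $X$.

b. Take $L=\OO_X(R)\cong\ox$ and $p=1$. Then $(*)$ gives
$h^0(X,\Omega^1_X(R))\leq nP_2(X)=n=h^0(X,\Omega^1_X)$.

c. Take $L=P$. By $(*)$ we have $H^0(X,\Omega^p_X\ot P)=0$ for all $p$. Theorem
\ref{hodge} gives $H^*(X,P^{-1})=0$, and Serre duality gives
$H^*(X,\ox\ot P)=0$.
\end{proof}

\begin{lemma}\label{either}
If $P\in\Pic^0(X)$ is nontrivial, then $H^*(X,P)=0$ or $H^*(X,\ox\ot P)=0$.
\end{lemma}

\begin{proof}
Suppose that neither vanishing holds. By Lemma \ref{wedge}.c, applied to $P$ and
to $P^{-1}$, there are effective divisors $D\in|\ox\ot P|$ and
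$D'\in|\ox\ot P^{-1}|$. Their sum belongs to $|2K_X|$, so $D+D'=2R$. Hence
$E=D-R$ is supported in $\Supp R$, and it is the divisor of a meromorphic
section $f$ of $P$.

Since $P$ has constant transition functions, $df/f$ is a well defined
meromorphic $1$-form on $X$. It has a simple pole along each component of $E$,
with residue the multiplicity of that component, and it has no other poles. Thus
$df/f$ is a section of $\Omega^1_X(R)$, and by Lemma \ref{wedge}.b it is
holomorphic. So $E=0$ and $P\cong\OO_X$, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}

\begin{theorem}[Chen--Hacon]\label{main}
If a smooth complex projective variety $X$ satisfies $P_1(X)=P_2(X)=1$ and
$q(X)=\dim X$, then its Albanese map $a:X\to A$ is birational.
\end{theorem}

\begin{proof}
By Proposition \ref{onto}, the map $a$ is surjective and generically finite. We
have to show that its degree is one. Let $\iota:\OO_A\to Ra_*\OO_X$ be the
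natural morphism, and let $\mu:Ra_*\OO_X\to Ra_*\ox$ be induced by
multiplication by $\omega$. Let $F$ and $G$ be cones of $\iota$ and of
$\mu\iota$. There is a morphism of distinguished triangles in $D^b(A)$
\[
\begin{CD}
\OO_A @>{\iota}>> Ra_*\OO_X @>>> F @>>> \OO_A[1]\\
@| @VV{\mu}V @VV{\psi}V @|\\
\OO_A @>{\mu\iota}>> Ra_*\ox @>>> G @>>> \OO_A[1].
\end{CD}
\]

We check that $F$ and $G$ satisfy the hypothesis of Corollary \ref{disjoint}.
Let $P\in\Pic^0(A)$. If $P=\OO_A$, then $H^*(A,F)=0$ by Lemma \ref{wedge}.a. If
$P\neq\OO_A$, then $H^*(A,P)=0$ by (0.4), and the projection formula gives, for
all $i$,
\[
H^i(A,F\ot P)\cong H^i(X,a^*P),\qquad H^i(A,G\ot P)\cong H^i(X,\ox\ot a^*P).
\]
By (0.2) the bundle $a^*P$ is nontrivial, so by Lemma \ref{either} one of these
two families of groups vanishes entirely. Corollary \ref{disjoint} now shows
that $\psi=0$.

On the other hand, $U=A\setminus a(\Supp R)$ is a nonempty open set, and
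$\omega$ has no zeros on $a^{-1}(U)$. So $\mu|_U$ is an isomorphism, and hence
so is $\psi|_U$. As $\psi=0$, we must have $F|_U=0$, and therefore
$\OO_U\cong(a_*\OO_X)|_U$. The generic rank of $a_*\OO_X$ is the degree of $a$,
so $\deg a=1$.
\end{proof}

\begin{remark}
The form of the statement conjectured by Koll\'ar follows at once. Suppose that
$P_2(X)=1$ and $\dim a(X)=\dim X$. Some $n$-form on $A$ pulls back to a nonzero
form on $X$, so $1\leq P_1(X)\leq P_2(X)=1$. Proposition \ref{onto} then gives
$q(X)=\dim X$, and Theorem \ref{main} applies.
\end{remark}

\end{document}
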